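# Passive advection in a nonlinear medium: exact exponents and saturation of intermittency

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a randomly forced scalar that relaxes in a polynomial potential $U$ and is advected by a random linear (Batchelor) flow. The exponents $\xi_q$ of its structure functions are found, with proof, for all $q>0$. They depend on the moment Lyapunov exponent $\Lambda$ of the flow and on the ground state energy $\gamma(p)$ of a one-dimensional Schrödinger operator built from $U$. With $g=\Lambda^{-1}\circ\gamma$, we obtain $\xi_q=\min\{q,g(q),g(1)\}$ for $q\le1$ and $\xi_q=\max_{1\le p\le q}\min\{p,g(p)\}$ for $q\ge1$. This corrects the earlier formula based on a mean damping rate. The exponents become constant beyond a finite order if and only if $U$ is not convex. The scaling holds with weak diffusion $\kappa$ throughout the convective range, and the dissipation rate vanishes as $\kappa^{\xi_2/2+o(1)}$.

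## I. Introduction

A substance carried by a fluid may react, exchange heat or order without disturbing the velocity. The flow then creates small-scale structure, while the local dynamics erases it near a stable state and sharpens it near an unstable one. We determine the outcome of this competition in the model of Chertkov [1],

$$\partial_t\theta+(\hat\sigma(t)x)\cdot\nabla\theta=\kappa\nabla^2\theta-U'(\theta)+\phi(t,x),\qquad x\in\mathbb R^d. \tag{1}$$

Here $\hat\sigma$ is a random traceless matrix, $U$ is a confining potential, and $\phi$ is a large-scale random source of strength $D$. A double well $U$ describes a bistable reaction or a nonconserved order parameter. Our object is the scaling

$$S_q^\kappa(r)=\big\langle|\theta(0,r\hat x)-\theta(0,0)|^q\big\rangle\sim r^{\xi_q} \tag{2}$$

between the diffusion scale and the forcing scale, for a fixed unit vector $\hat x$.

The case of linear damping at rate $\alpha$ was treated in [2–4]. In terms of the moment Lyapunov exponent $\Lambda$ of the flow, the result is

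$$\xi_q^{\rm lin}=\min\{q,\Lambda^{-1}(\alpha q)\}. \tag{3}$$

For Gaussian stretching, $\Lambda(\xi)=\bar\lambda\xi+\Delta\xi^2/2$. The main result of [1] is that (3) holds for every confining $U$, with $\alpha=\langle U''(\theta)\rangle$. Later work on reacting tracers likewise replaced the chemistry by one Lyapunov exponent and neglected its fluctuations [5,6]. Without advection, Kuramoto and Nakao [7] argued that such fluctuations give a bifractal law, $\xi_q=\min\{q,{\rm const}\}$, for units driven by a smooth random field. In the theory of random dynamical systems, these fluctuations are described by the principal eigenvalue of a tilted generator [8], and Feynman–Kac formulas give $L^p$ contraction estimates [9]. We use both tools.

Let $\gamma(p)$ be the lowest eigenvalue of

$$H_p=-D\,\partial_y^2+\frac{U'(y)^2}{4D}+\Big(p-\frac12\Big)U''(y). \tag{4}$$

Put $g(p)=\Lambda^{-1}(\gamma(p))$, with $g=0$ where $\gamma\le0$. We prove that

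$$\boxed{\;\xi_q=\begin{cases}\min\{q,\;g(q),\;g(1)\},&0<q\le1,\\[2pt] \displaystyle\max_{1\le p\le q}\min\{p,\;g(p)\},&q\ge1.\end{cases}\;} \tag{5}$$

This differs from (3) in three ways.

First, $\gamma(p)<\alpha p$ for all $p>0$. Hence (3) is strictly too large wherever it predicts anomalous scaling. The derivation in [1] treats the scalar and its increment as independent. They are not independent, because the rate at which the increment is damped depends on the scalar.

Second, for every nonconvex $U$ the exponents saturate at a finite order, whereas [1] predicts growth like $\sqrt q$. Saturation is familiar for inert scalars in rough flows [10]. Here it occurs in a smooth flow.

Third, substituting $\gamma(q)$ for $\alpha q$ in (3) is not enough. Two particles with close forcing can remain on opposite sides of a barrier for a long time. The linearized dynamics does not describe this event, which accounts for the term $g(1)$ in (5).

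We also prove the absence of a dissipative anomaly, which was a hypothesis in [1], and find the rate at which dissipation vanishes.

Section II gives the assumptions and the theorem. Section III reduces the field problem to that of two particles under identical forcing. The average over the velocity is taken in Section IV, and Section V concludes.

## II. Formulation of the problem

**Potential.** $U$ is a polynomial of even degree at least four with positive leading coefficient. There are then constants $K\ge1$ and $c_0,C>0$ such that, for $y\ge y'$,

$$U''+K\ge1,\qquad |U'''|\le C(U''+K),\qquad U'(y)-U'(y')\ge c_0(y-y')^3-K(y-y'). \tag{6}$$

**Forcing.** $\phi$ is centered Gaussian and independent of $\hat\sigma$, with covariance $2\chi(x-x')\delta(t-t')$. The function $\chi$ is smooth, tends to zero at infinity, and has $\chi(0)=D>0$. It follows that

$$D-|\chi(x)|\ge c\min\{1,|x|^2\}. \tag{7}$$

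Otherwise the spectral measure of $\chi$ would lie on a family of parallel hyperplanes, and $\chi$ would not decay.

**Velocity.** Divide the past into blocks $I_n=[-n,-n+1]$, $n\ge1$. Let $X_n(t)$ map the position of a fluid particle at time $-n+1$ to its position at time $t\in I_n$. Put

$$J_n=X_n(-n),\qquad W_n=J_n\cdots J_1,\qquad N_n=\max_{t\in I_n}\max\{\|X_n(t)\|,\|X_n(t)^{-1}\|\}.$$

We assume that the paths $X_n$ are continuous and form a stationary sequence, and that $N_1$ has all moments. We also assume that

$$\Lambda(\xi)=\lim_{n\to\infty}n^{-1}\ln\langle|W_n\hat x|^\xi\rangle,\qquad \xi\ge0, \tag{8}$$

exists, does not depend on $\hat x$, and is differentiable, with $\bar\lambda=\Lambda'(0)>0$. Thus $\Lambda$ is a convex increasing bijection of $[0,\infty)$. It refers to stretching backward in time.

Examples are chaotic flows with independent isotropic blocks and the stated moments, for which $\Lambda(\xi)=\ln\langle|J_1\hat x|^\xi\rangle$. They include the white-in-time strain, where $\Lambda$ is exactly quadratic. In general, neither isotropy nor a short correlation time is required.

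**Solutions.** Within $I_n$ set

$$\vartheta(t,a)=\theta(t,X_n(t)a),\qquad F(t,a)=\int_{-n}^t\phi(s,X_n(s)a)\,ds,\qquad G=X_n^{-1}X_n^{-T}.$$

Then $N_n^{-2}\le G\le N_n^2$, and (1) means

$$\partial_t(\vartheta-F)=\kappa\,G:\nabla\nabla\vartheta-U'(\vartheta). \tag{9}$$

For $\kappa>0$, a *steady solution* $\theta^\kappa$ is a continuous field on $t\le0$ that solves (9) classically in every block. At fixed velocity, we require it to be statistically homogeneous and to depend only on past forcing. For $\kappa=0$, the field $\theta^0$ is obtained by integrating along each trajectory from the infinite past. Both are constructed in Section III.

**Theorem.** *Let $q>0$, let $\xi_q$ be given by (5), and let $\theta^\kappa$ be any steady solutions.*

*(i) For every $\eta>0$, $\ \ln S_q^\kappa(r)/\ln r\to\xi_q$ as $r\to0$, uniformly in $0\le\kappa\le r^{2+\eta}$.*

*(ii) As $\kappa\to0$, at time zero and at any point,*

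$$\langle|\theta^\kappa-\theta^0|^q\rangle\le\kappa^{\xi_q/2-o(1)},\qquad \kappa\langle|\nabla\theta^\kappa|^2\rangle=\kappa^{\xi_2/2+o(1)}.$$

Below, $\langle\cdot\rangle_\phi$ denotes the average over forcing at fixed velocity. Constants $c,C$ do not depend on $r$, $\kappa$, time or the realization of the flow.

## III. Reduction of the field problem to a two-particle one

### A. One particle

Along a trajectory, at $\kappa=0$, the scalar obeys

$$dy=-U'(y)\,dt+db, \tag{10}$$

where $b$ is a Brownian motion of variance $2Dt$. The generator is $\mathcal L=D\partial_y^2-U'\partial_y$ and the invariant law is $\pi\propto e^{-U/D}$. The flow $\Phi_t$ of (10) is increasing, and

$$\Phi_t'(y)=e^{-A_t}\le e^{Kt},\qquad A_t=\int_0^tU''(\Phi_s(y))\,ds.$$

Comparing $y-b$ with solutions of $\dot v=-cv^3$ gives $|\Phi_1(y)|\le C(1+\sup_{s\le1}|b_s|)$ for all $y$. Hence $\Phi_t(\pm\infty)$ are finite, and each of their moments is bounded uniformly in $t\ge1$.

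The operator $-\mathcal L+pU''$ on $L^2(\pi)$ is unitarily equivalent to $H_p$. Its spectrum is discrete and its ground state $h_p$ is simple and positive. By perturbation theory, $\gamma$ is analytic, $\gamma''<0$, and

$$\gamma(0)=0,\qquad \gamma'(0)=\int U''d\pi=\alpha=D^{-1}\int U'^2d\pi>0.$$

The variational principle gives $\gamma(p)/p\to\min U''$ as $p\to\infty$. So if $U$ is not convex, $\gamma$ has a unique maximum at some $q_*\in(0,\infty)$. If $U$ is convex, $\gamma$ is strictly increasing and we put $q_*=\infty$.

Next, $H_0=Q^*Q$ and $H_1=QQ^*$, where $Q=\sqrt D\,\partial_y+U'/(2\sqrt D)$. Since $Q^*$ has no normalizable zero mode, **$\gamma(1)>0$ is the spectral gap of $\mathcal L$**.

We use one known result [11]: if $U''$ is bounded below and $yU'(y)\ge cy^4-C$, then $e^{\mathcal L}$ is bounded from $L^2(\pi)$ to $L^\infty$. The same is true of $e^{\mathcal L-pU''}$ for $p>0$, since its kernel is at most $e^{pK}$ times that of $e^{\mathcal L}$. In particular $h_p$ is bounded. The Feynman–Kac formula $\langle e^{-pA_t}\rangle=e^{t(\mathcal L-pU'')}1$ now yields

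$$\frac{h_p(y)}{\sup h_p}\,e^{-\gamma(p)t}\le\langle e^{-pA_t}\rangle\le C_p\,e^{-\gamma(p)t}\qquad(y\in\mathbb R,\ t\ge0). \tag{11}$$

### B. Two particles under identical forcing

Let $Y_t=\Phi_t(y+z)-\Phi_t(y)$ with $z>0$. Then $-\dot Y/Y$ is the mean of $U''$ over the interval between the particles. By (6), $\ln(U''+K)$ is Lipschitz. Therefore, if $Y_s\le\eta\le1$ for all $s\le t$,

$$|\ln(Y_t/z)+A_t|\le C_1\eta\,(A_t+Kt). \tag{12}$$

Define $\Gamma(p)=\min\{\gamma(p),\gamma(1)\}$ for $p\le1$, and $\Gamma(p)=\gamma(p)$ for $p\ge1$. By concavity $\Gamma$ is nondecreasing on $(0,1]$, so (5) can be written

$$\xi_q=\max_{0<p\le q}\min\{p,\Lambda^{-1}(\Gamma(p))\}. \tag{13}$$

In particular, $\xi_q$ is positive and nondecreasing in $q$.

**Lemma 1.** *For $p,\varepsilon>0$, uniformly in $y$, $z$ and $t$,*

$$\langle Y_t^p\rangle\le Ce^{-(\Gamma(p)-\varepsilon)t}\big(z^p+z^{\max\{p,1\}}\big).$$

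*Proof.* For $p\ge1$, apply Minkowski's inequality and (11) to $Y_t=\int_y^{y+z}\Phi_t'$. This gives $\langle Y_t^p\rangle\le Cz^pe^{-\gamma(p)t}$.

Let $p<1$. If $z\le z_0=\eta e^{-KT}$, then (12) applies up to time $T$. With (11) it gives

$$\langle Y_T^p\rangle\le Cz^p\exp\big[-\gamma(p-pC_1\eta)T+pC_1\eta KT\big]\le z^pe^{-(\gamma(p)-\varepsilon)T},$$

if we first choose $\eta$ small and then $T$ large. If $z>z_0$, then $Y_T^p\le e^{KT}z_0^{p-1}z$. The Markov property and the case $p=1$ now give

$$\langle Y_{(k+1)T}^p\rangle\le e^{-(\gamma(p)-\varepsilon)T}\langle Y_{kT}^p\rangle+Cze^{-\gamma(1)kT}.$$

Iterate this, and use $Y_{t+s}\le e^{Ks}Y_t$ for intermediate times. ∎

Solutions of (10) started at time $-n$ from $+\infty$ and $-\infty$ are monotone in $n$. By Lemma 1, their mean distance at any fixed time tends to zero. Their common limit defines $\theta^0$, which has law $\pi$. This is the usual random fixed point [12].

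For lower bounds, fix $y_*>0$ and put $m_q(z,t)=\inf_{|y|\le y_*}\langle Y_t^q\rangle$. This is increasing in $z$.

**Lemma 2.** *Let $t\to\infty$ through the integers.*

*(a) Let $p>0$ and $\beta=\max\{0,-\gamma'(p)\}$. If $z\ge e^{-\beta t-o(t)}$, then*

$$\ln m_q(z,t)\ge-t\big[\gamma(p)-p\gamma'(p)+q\max\{0,\gamma'(p)\}\big]-o(t).$$

*(b) Suppose $q\le1$ or $q_*<1$. If $z\ge e^{-o(t)}$, then $\ln m_q(z,t)\ge-\gamma(1)t-o(t)$.*

*Proof.* (a) Fix $\eta>0$. By monotonicity we may take $z=e^{-(\beta+2\eta)t}$. Reweight the paths by $e^{-pA_t}/\langle e^{-pA_t}\rangle$. For $s\le t$ and small $|\tau|$, the Markov property and (11) bound the reweighted mean of $e^{-\tau A_s}$ by $Ce^{-[\gamma(p+\tau)-\gamma(p)]s}$.

By Chebyshev's inequality, with both signs of $\tau$, the reweighted probability that $|A_s-\gamma'(p)s|>\eta t$ is at most $Ce^{(C'\tau^2-|\tau|\eta)t}$. Here $C'$ is independent of $\tau$, so this is exponentially small for small $|\tau|$. Thus the event

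$$\mathcal A=\{|A_s-\gamma'(p)s|\le\eta t\ \text{ for }s=0,1,\dots,t\}$$

has reweighted probability tending to one. Its true probability is therefore at least $c\,e^{-[\gamma(p)-p\gamma'(p)+p\eta]t}$.

On $\mathcal A$ we have $ze^{-A_s}\le e^{K-\eta t}$ and $A_s+Ks\le A_t+Kt=O(t)$ for all real $s\le t$. As long as $Y\le e^{-\eta t/2}$, (12) shows that $Y_s=(1+o(1))ze^{-A_s}$. So $Y$ never reaches that threshold, and $Y_t\ge\frac12e^{-[\beta+\gamma'(p)+3\eta]t}$. Multiply the $q$th power of this bound by the probability of $\mathcal A$, and let $\eta\to0$.

(b) We may take $z\le1$. Integrating the lower bound in (11), with $p=1$, over $[y,y+z]$ gives $\langle Y_t\rangle\ge e^{-\gamma(1)t-o(t)}$.

Suppose $q\le1$. Since all moments of $Y_t$ are bounded, Hölder's inequality gives $\langle Y_t\rangle\le C_\tau\langle Y_t^q\rangle^{1-\tau}$ for every small $\tau>0$. The claim follows.

Suppose $q>1>q_*$, and choose $p\in(q_*,1)$. Then $\Gamma(p)=\gamma(1)$, so $\langle Y_t^p\rangle\le e^{-\gamma(1)t+o(t)}$ by Lemma 1. The claim follows from $\langle Y_t\rangle\le\langle Y_t^p\rangle^\tau\langle Y_t^q\rangle^{1-\tau}$, where $\tau p+(1-\tau)q=1$. ∎

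### C. Comparison with the field

We now bound the field in terms of (10), one block at a time. Let $\kappa\le1/4$ and put $r_d=\sqrt\kappa\ln(1/\kappa)$, with $r_d=0$ if $\kappa=0$.

**Lemma 3.** *Fix a block $I_n$ and a compact set $B$. Put $\ell=N_nr_d$ and $\tilde B=B+[-\ell,\ell]^d$. Let $y(t)$ solve (10) with $b=F(t,0)$ and $y(-n)\ge\sup_{\tilde B}\vartheta(-n,\cdot)$. Then*

$$\vartheta(t,a)\le y(t)+E\qquad(t\in I_n,\ a\in B),$$

*where*

$$E=C(\kappa+f),\qquad f=\sup_{I_n\times\tilde B}\big(|F(t,a)-F(t,0)|+\kappa|G:\nabla\nabla F|\big).$$

*The corresponding lower bound also holds. If $\tilde B\subset\{|a|\le R\}$ with $R\ge\kappa$, then for all $k>0$ and $0<\nu\le1$,*

$$\langle E^k\rangle_\phi^{1/k}\le C_{k,\nu}N_n^5R^\nu. \tag{14}$$

*Proof.* Shift the block to $[0,1]$. The function $\psi=\vartheta-y-[F(t,a)-F(t,0)]$ satisfies

$$(\partial_t-\kappa G:\nabla\nabla)\psi=\kappa G:\nabla\nabla F-U'(\vartheta)+U'(y). \tag{15}$$

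Put $\omega=\psi-fe^{3Kt}$. Initially $\omega\le0$ on $\tilde B$. Wherever $\omega>0$ in $\tilde B$, we have $\omega\le\vartheta-y\le\omega+2fe^{3Kt}$, so (6) gives

$$(\partial_t-\kappa G:\nabla\nabla)\omega\le K\omega-c_0\omega^3. \tag{16}$$

For $\kappa=0$ this implies $\omega\le0$.

For $\kappa>0$ we use a barrier of Keller–Osserman type, as in [13]. Take the cube of half-side $\ell$ centered at a point of $B$. Let $s_1,\dots,s_{2d}$ be the distances to its faces, divided by $N_n\sqrt\kappa$, and set

$$\Omega=\sqrt{2/c_0}\;e^{(K+1)t}\sum_{j=1}^{2d}\operatorname{csch}s_j.$$

Since $\operatorname{csch}''=\operatorname{csch}+2\operatorname{csch}^3$ and $G\le N_n^2$, we have $\kappa G:\nabla\nabla\Omega\le\Omega+c_0\Omega^3$. So $\Omega$ satisfies (16) with the inequality reversed, and it is infinite on the faces. The maximum principle gives $\omega\le\Omega$. At the center, $s_j=\ln(1/\kappa)$ and $\Omega\le C\kappa$. This proves the upper bound, and the lower bound follows on changing the sign of $\theta$.

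At fixed velocity, $F$ is a Gaussian martingale in $t$, homogeneous in $a$, with $\langle|\nabla^jF|^2\rangle_\phi\le C_jN_n^{2j}$. For $k>d$, the inequalities of Doob and Sobolev bound the $L^k$ norm of

$$\sup\big(|F|+|\nabla F|+|\nabla\nabla F|\big)$$

by $C_kN_n^3$, the supremum being over the block and any unit ball. For $R\le1$, this bounds the left side of (14) by $CN_n^5R$. For $R>1$, covering by $CR^d$ unit balls gives $C_kN_n^5R^{d/k}$. Since $k$ may be increased at will, (14) follows. ∎

This argument also constructs steady solutions. The difference of two solutions satisfies (16) wherever it is positive, so letting $\ell\to\infty$ gives a comparison principle with no condition at infinity. The Cauchy problem is then uniquely solvable by exhaustion, using the local bounds of Lemma 3 and interior parabolic estimates. The solutions started from $+\infty$ at time $-n$ decrease to a limit as $n\to\infty$, and this limit is a steady solution.

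The next lemma is the converse comparison. It shows that contributions injected at different times cannot cancel.

**Lemma 4.** *If $y_*$ is large enough, then for all $n\ge0$,*

$$S_q^0(r)\ge c\,\langle m_q(cz_n,n)\rangle,\qquad z_n=\min\{1,\;r|W_n\hat x|/N_{n+1}\}.$$

*Proof.* Fix the velocity, and let $\rho_t$ be the trajectory ending at $r\hat x$. The integrated forcings $b^0$ at the origin and $b^1$ along $\rho_t$ are related by

$$db^1=\frac{\chi(\rho_t)}{D}\,db^0+\mu_t\,dw,\qquad \mu_t^2=\frac{2(D^2-\chi(\rho_t)^2)}{D},$$

where $w$ is a standard Brownian motion independent of $b^0$. By (7), $cz_n\le\mu_t\le\sqrt{2D}$ on $I_{n+1}$.

Let $y_t=\theta^0(t,\rho_t)$. Let $\tilde y_t$ be the same process after a unit drift is added to $w$ on $I_{n+1}$, and let $\delta w$ be the increment of $w$ over this block. For large $y_*$, the event

$$\mathcal E=\Big\{|\delta w|\le y_*,\ \sup_{I_{n+1}}|y_t|\le y_*\Big\}$$

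has probability at least $1/2$, whatever the velocity.

On the block, $(\tilde y-y)^{\boldsymbol\cdot}=\mu_t-u_t(\tilde y-y)$, where $u_t\ge-K$ is the mean of $U''$ between $y_t$ and $\tilde y_t$. Hence $0\le\tilde y-y\le C$. On $\mathcal E$, $u_t$ is therefore also bounded above, and $\tilde y_{-n}-y_{-n}\ge cz_n$. After time $-n$, both processes are driven by $b^1$, whose increments are independent of the past. Thus

$$\langle1_{\mathcal E}|\tilde y_0-y_0|^q\rangle_\phi\ge\tfrac12m_q(cz_n,n).$$

The shift of $w$ does not change $\theta^0(0,0)$. Its Cameron–Martin density is $e^{\delta w-1/2}$, so

$$\langle1_{\mathcal E}|\tilde y_0-\theta^0(0,0)|^q\rangle_\phi\le e^{y_*+1/2}\langle|y_0-\theta^0(0,0)|^q\rangle_\phi.$$

Combine the two displays by the triangle inequality, and average over the velocity. ∎

## IV. Velocity averaging and anomalous scaling

### A. Upper bound

Let $r_d\le r\le1$. Take $B_0=\{|a|\le r\}$ if $\kappa>0$, and $B_0=\{r\hat x\}$ if $\kappa=0$. Define

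$$M_r=\sup_{t\in I_1,\ a\in B_0}|\theta^\kappa(t,X_1(t)a)-\theta^0(t,0)|.$$

We claim that for every $\varepsilon>0$,

$$\langle M_r^q\rangle\le Cr^{\xi_q-\varepsilon}. \tag{17}$$

Follow $B_0$ backward in time, enlarging it in each block as in Lemma 3:

$$\tilde B_n=B_{n-1}+[-N_nr_d,N_nr_d]^d,\qquad B_n=J_n\tilde B_n.$$

Then $\tilde B_n$ lies in the ball of radius

$$R_n=Cr\sum_{j=1}^nN_j\|J_{n-1}\cdots J_j\|,$$

where the empty product is the identity. Stationarity, (8), the continuity of $\Lambda$ and Hölder's inequality give, for any $k,\xi>0$,

$$\langle N_n^kR_n^\xi\rangle\le Cr^\xi e^{(\Lambda(\xi)+\varepsilon)n}. \tag{18}$$

Put $\bar y_n=\sup_{B_n}\theta^\kappa(-n,\cdot)$. Let $\Phi^{(n)}$ be the flow of (10) across $I_n$, driven by the forcing at the origin, and let $E_n$ be the error in Lemma 3. That lemma gives

$$\bar y_{n-1}\le\Phi^{(n)}(\bar y_n)+E_n.$$

Set $\Psi_1={\rm id}$ and $\Psi_n=\Phi^{(2)}\circ\cdots\circ\Phi^{(n)}$. By monotonicity, for $n\ge2$,

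$$\Psi_{n-1}(\bar y_{n-1})-\Psi_n(\bar y_n)\le T_n:=\Psi_{n-1}\big(\Phi^{(n)}(\bar y_n)+E_n\big)-\Psi_{n-1}\big(\Phi^{(n)}(\bar y_n)\big).$$

Sum over $n$, and use $\Psi_n(\bar y_n)\le\Psi_n(+\infty)\to\theta^0(-1,0)$. This gives $\bar y_1-\theta^0(-1,0)\le\sum_{n\ge2}T_n$. One more application of Lemma 3 yields, on $I_1\times B_0$,

$$\vartheta(t,a)-\theta^0(t,0)\le E_1+e^K\sum_{n\ge2}T_n.$$

The opposite difference is bounded in the same way.

Choose $p\le q$ attaining the maximum in (13), and any $0<\xi<\xi_q$. Then $\xi\le p$ and $\Lambda(\xi)<\Gamma(p)$. At fixed velocity, $\Psi_{n-1}$ is independent of its two arguments in $T_n$. Apply Lemma 1, then (14) with $\nu=\xi/p$ and $\nu=\xi/\max\{p,1\}$, and then (18):

$$\langle T_n^p\rangle\le Cr^\xi e^{-[\Gamma(p)-\Lambda(\xi)-2\varepsilon]n},\qquad \langle E_1^p\rangle\le Cr^\xi.$$

For small $\varepsilon$ the series converges, by Minkowski's inequality if $p\ge1$ and by subadditivity if $p<1$. Hence $\langle M_r^p\rangle\le Cr^\xi$.

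All moments of $M_r$ are bounded, because $\bar y_1\le\Phi^{(2)}(+\infty)+E_2$, with a similar bound for the infimum. Interpolating between the $p$th moment and a very high one gives $\langle M_r^q\rangle\le Cr^{\xi(1-\varepsilon)}$. This proves (17), and so $S_q^\kappa(r)\le Cr^{\xi_q-\varepsilon}$.

### B. Lower bound

Let $\kappa=0$ and put $\bar\xi_q=\limsup_{r\to0}\ln S_q^0(r)/\ln r$. We must show that $\bar\xi_q\le\xi_q$.

Fix $\xi>0$. The Gärtner–Ellis argument [14], that is, reweighting by $|W_n\hat x|^\xi$, shows that

$$|W_n\hat x|\ge e^{n\Lambda'(\xi)-o(n)}$$

with probability at least $e^{-n[\xi\Lambda'(\xi)-\Lambda(\xi)]-o(n)}$. We may also require $N_{n+1}\le e^{o(n)}$. Indeed, for each $\eta>0$ the probability that $N_{n+1}>e^{\eta n}$ is superexponentially small.

For $\beta\ge0$, take $n=\lfloor\ln(1/r)/(\Lambda'(\xi)+\beta)\rfloor$. Lemma 4 becomes

$$S_q^0(r)\ge r^\xi\,e^{n[\Lambda(\xi)+\xi\beta]-o(n)}\,m_q\big(e^{-\beta n-o(n)},n\big). \tag{19}$$

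We obtain four bounds.

1. Lemma 4 with $n=0$ gives $\bar\xi_q\le q$.

2. Take $p=\min\{q,q_*\}$, $\beta=0$ and $\xi=g(p)$. Since $\gamma'(p)\ge0$ and $(q-p)\gamma'(p)=0$, the bracket in Lemma 2(a) equals $\gamma(p)=\Lambda(\xi)$. So (19) gives $\bar\xi_q\le g(\min\{q,q_*\})$.

3. If $q\le1$ or $q_*<1$, take $\beta=0$ and $\xi=g(1)$. Lemma 2(b) gives $\bar\xi_q\le g(1)$.

4. If $p>q_*$ and $g(p)=p$, take $\xi=p$ and $\beta=-\gamma'(p)$. The bracket in Lemma 2(a) equals $\Lambda(p)+p\beta$. So (19) gives $\bar\xi_q\le p$.

These bounds cover every case of (5). Put $\hat q=\max\{1,q_*\}$.

- For $q\le1$, use bounds 1–3, noting that $g(q)\ge g(1)$ when $q_*<q\le1$.
- For $1<q\le q_*$, we have $\xi_q=\min\{q,g(q)\}$. Use bounds 1 and 2.
- For $q>\hat q$ and $g(\hat q)\le\hat q$, we have $\xi_q=g(\hat q)$. Use bound 2 if $q_*\ge1$, and bound 3 otherwise.
- For $q>\hat q$ and $g(\hat q)>\hat q$, the equation $g(p)=p$ has a unique root $p_c>\hat q$, and $\xi_q=\min\{q,p_c\}$. Use bounds 1 and 4.

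This proves part (i) of the theorem for $\kappa=0$.

### C. Diffusion and dissipation

Moving the origin to another fluid trajectory preserves (1) and the law of the forcing. So (17) with $r=r_d$ gives, at every point,

$$\langle|\theta^\kappa-\theta^0|^q\rangle\le C\kappa^{\xi_q/2-\varepsilon}. \tag{20}$$

This is the first statement of (ii). It also implies $S_q^0(r)\le C[S_q^\kappa(r)+\kappa^{\xi_q/2-\varepsilon}]$. When $\kappa\le r^{2+\eta}$ and $\varepsilon$ is small, the last term is negligible compared with $S_q^0(r)=r^{\xi_q+o(1)}$. This completes (i).

Homogeneity gives $S_2^\kappa(r)\le r^2\langle|\nabla\theta^\kappa|^2\rangle$. Apply (i) with $r=\kappa^{1/(2+\eta)}$ and let $\eta\to0$. The result is $\kappa\langle|\nabla\theta^\kappa|^2\rangle\ge\kappa^{\xi_2/2+o(1)}$.

For the reverse bound, use (15) on $I_1$ with $y=\theta^0(t,0)$, and call its right side $h$. In the variable $a/\sqrt\kappa$, this is a heat equation whose coefficients depend only on time and satisfy $N_1^{-2}\le G\le N_1^2$. The interior gradient estimate, obtained from its Gaussian kernel and a cutoff, reads

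$$\sqrt\kappa\,|\nabla\psi(0,0)|\le CN_1^{C}\sup_{t\in I_1,\ |a|\le\sqrt\kappa}(|\psi|+|h|).$$

Take $r=r_d$. Since $U$ is a polynomial, the right side is at most $M_r+E_1$ times a random factor all of whose moments are bounded. At time zero, $\nabla\theta^\kappa=\nabla\psi+\nabla F$, and $\nabla F$ has bounded moments. Hölder's inequality gives

$$\kappa\langle|\nabla\theta^\kappa|^2\rangle\le C\big\langle(M_r+E_1)^{2+\varepsilon}\big\rangle^{2/(2+\varepsilon)}+C\kappa.$$

Now use (14), (17), $\xi_{2+\varepsilon}\ge\xi_2$ and $\xi_2\le2$, and let $\varepsilon\to0$. The right side is at most $\kappa^{\xi_2/2-o(1)}$, which proves the theorem. ∎

### D. Saturation

For every potential considered here, the first-order exponent is fixed by the spectral gap:

$$\xi_1=\min\{1,\Lambda^{-1}(\gamma(1))\}.$$

If $U$ is convex, $\xi_q=\min\{q,g(q)\}$ is strictly increasing. If $U$ is not convex, $\xi_q$ equals a constant $\xi_\infty$ for all large $q$. There are three regimes.

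| Condition | $\xi_\infty$ | Event used in the lower bound |
|---|---|---|
| $q_*<1$ and $g(1)\le1$ | $g(1)$ | Two particles stay a finite distance apart in $\theta$ |
| $q_*\ge1$ and $g(q_*)\le q_*$ | $g(q_*)$ | A small difference suffers no net damping |
| $g(\hat q)>\hat q$ | $p_c$ | A small difference is amplified to order one |

In the third regime, concavity of $g$ gives $\xi_q=\min\{q,p_c\}$ for all $q>0$. This is the bifractal mechanism of [7], with the transition now located by $\gamma(p_c)=\Lambda(p_c)$. The first two regimes have a nonlinear branch or a plateau set by the stretching statistics.

As an example, take $U=(\theta^2-1)^2/4$ and let $D\to0$. The harmonic approximation to (4) gives $\gamma(1/2)\to1/2$, while the gap follows Kramers' law, $\gamma(1)\simeq(\sqrt2/\pi)e^{-1/(4D)}$ [15]. Thus $q_*<1$ for small $D$, and the first regime applies. For every fixed $q>0$,

$$\xi_q=\xi_\infty\simeq\frac{\sqrt2}{\pi\bar\lambda}\,e^{-1/(4D)}\qquad(D\to0).$$

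By contrast, $\alpha\to2$ in this limit, so (3) predicts exponents of order one.

## V. Conclusion

The small-scale statistics of (1) cannot be reduced to linear damping. The medium enters through the whole function $\gamma(p)$, and the mean rate $\alpha=\gamma'(0)$ fixes only the slope of $\xi_q$ at $q=0$. Any interval on which $U''<0$ makes the exponents saturate.

The absence of a dissipative anomaly, assumed in [1], is correct. Steady solutions converge to the nondiffusive one, the exponents (5) hold down to any scale $\kappa^{1/2-\varepsilon}$, and dissipation vanishes with exponent $\xi_2/2$.

The proof uses the ordering of scalar values, white-in-time forcing and a linear velocity field. It determines exponents, but not amplitudes or logarithmic corrections. We make no claim about multicomponent fields or about the rough flows for which [1] conjectures that the medium is screened.
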